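\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\numberwithin{equation}{section}

\title{Batson's surfaces and Pick's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{abstract}
Sato showed that, for a positive torus knot, $\upsilon-\sigma/2$ is the least value of $b_2^-$ among the double branched covers of $B^4$ over surfaces bounded by the knot, and that Batson's surface attains this value. In this paper, we reprove his result by one application of Pick's theorem, to a lattice polygon with one slanted edge for each band of the surface. The argument uses no recursive formula, no twisting inequality and no induction along the Euclidean algorithm.
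\end{abstract}

\maketitle

\section{Introduction}

Slice-torus invariants \cite{Liv} are concordance homomorphisms which bound the 4-genus from below and compute it for positive torus knots. Sato \cite{Sato24} introduced a non-orientable counterpart of this notion. His examples come from the $\upsilon$-invariant of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS2}, the $t$-invariant of Ballinger \cite{Bal} and the $h_{\Z}$-invariant of Daemi and Scaduto \cite{DS}.

The role of the 4-genus is played by the following quantity. All surfaces in this paper are smooth, compact, connected and properly embedded, and may be non-orientable. Write $M_F$ for the double cover of $B^4$ branched along a surface $F$, and put
\[
b^-_*(K):=\min\{\,b_2^-(M_F)\mid F\subset B^4,\ \partial F=K\,\},
\]
as in \cite{Sato19}. Our aim is a simpler proof of the main theorem of \cite{Sato24}.

\begin{thm}[Sato]\label{thm:main}
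Let $K=T_{p,q}$ be a positive torus knot, and let $F_{p,q}$ be the surface for $K$ constructed by Batson \cite{Bat}. Then
\[
\upsilon(K)-\frac{\sigma(K)}{2}=-\frac{t(K)}{2}-\frac{\sigma(K)}{2}=h_{\Z}(K)=b^-_*(K)=b_2^-(M_{F_{p,q}}).
\]
\end{thm}

The first two equalities are earlier results, namely $t(K)=-2\upsilon(K)$ \cite[Section 6]{Bal} and $h_{\Z}(K)+\sigma(K)/2=\upsilon(K)$ \cite[Proposition 1 and the paragraph after it]{DS} for positive torus knots. We quote them, as Sato does, and make no other use of them. What has to be proved is that $\upsilon(K)-\sigma(K)/2$ equals the last two terms. This amounts to
\begin{equation}\label{eq:sharp}
\upsilon(T_{p,q})=\frac{e(F_{p,q})}{4}+\frac{b_1(F_{p,q})}{2},
\end{equation}
where $e$ denotes the normal Euler number.

Several routes to \eqref{eq:sharp} are known. Sato computes the change of writhe under each band move, and then runs an induction with the recursive formula of Feller and Krcatovich \cite{FK}. Before that, Sabloff \cite[Corollary 3.4]{Sab} had deduced \eqref{eq:sharp} from a formula of Jabuka and Van Cott \cite{JVC}, which rests on the same recursion. Ballinger \cite[Proposition 6.6]{Bal} proved the corresponding identity for $t$ by an induction on full twists. More recently, Ballinger and Dunkerley \cite{BD} extended \eqref{eq:sharp} to the whole function $\Upsilon$, using a twisting inequality and the Farey tree, and Cooper \cite{Coo} constructed sharp surfaces for all links of plane curve singularities, using their resolutions. In each of these approaches, the band moves have to be matched with a second way of simplifying the knot, by full twists or blow-ups.

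Here we use the band moves alone. Half of \eqref{eq:sharp} is the genus bound of \cite{OSS2}. For the other half, it is enough to find one integer $m$ below which the semigroup $\langle p,q\rangle$ has few elements. We read off $m$ from the bands, together with a polygon whose lattice points account for all those elements, and Pick's theorem finishes the proof. The only information about $\upsilon(T_{p,q})$ that we need is the general semigroup formula for algebraic knots, which is also the starting point of \cite{FK}.

The computation of $e(F_{p,q})$ given below is due to Sabloff. Counting lattice points under a Newton polygon is a classical device in singularity theory (see \cite{Kou}). As far as we know, its application to Batson's surface is new.

\section{Preliminaries}

\subsection{Surfaces and the $\upsilon$-invariant}

If a cobordism $C\subset S^3\times[0,1]$ from $K_0$ to $K_1$ has a nowhere vanishing normal field which induces the framing $\lambda_i\in\Z$ on $K_i$, then $e(C)=\lambda_0-\lambda_1$ (compare \cite[Lemma 4.2]{OSS2}). The number $e$ is additive under composition, and vanishes for a disk in $B^4$.

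Let $F\subset B^4$ be a surface bounded by a knot $K$. The intersection form of $M_F$ is non-degenerate of rank $b_1(F)$, and its signature is $\sigma(K)-e(F)/2$ by Gordon and Litherland \cite{GL}. Hence
\begin{equation}\label{eq:GL}
b_2^-(M_F)=\frac{e(F)}{4}+\frac{b_1(F)}{2}-\frac{\sigma(K)}{2}.
\end{equation}
By \cite[Theorem 1.1]{OSS2}, the invariant $\upsilon(K)=\Upsilon_K(1)$ satisfies
\begin{equation}\label{eq:OSS}
\upsilon(K)\le \frac{e(F)}{4}+\frac{b_1(F)}{2}.
\end{equation}

For coprime $p,q>0$, set $g:=(p-1)(q-1)/2$ and $S:=\{px+qy\mid x,y\in\Z_{\ge0}\}$. The formula for $\Upsilon$ of an L-space knot \cite[Theorem 6.2]{OSS1}, in the form given for algebraic knots in \cite[Proposition 4.4]{BL}, says that $\upsilon(T_{p,q})$ is the maximum of $m-g-2\,\#(S\cap[0,m))$ over the integers $0\le m\le 2g$. Since $S$ omits exactly $g$ non-negative integers, for $m>2g$ this expression is less than $-g$, its value at $m=0$. Therefore
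\begin{equation}\label{eq:semigroup}
\upsilon(T_{p,q})\ge m-g-2\,\#\big(S\cap[0,m)\big)\qquad\text{for every integer } m\ge0 .
\end{equation}

\subsection{Batson's surface}

Let $p,q\ge2$ be coprime, and draw $T_{p,q}$ on the standard torus $\mathbb T\subset S^3$. A \emph{pinch move} is the band move along a short band in $\mathbb T$ joining two adjacent strands. It produces a curve in $\mathbb T$ of class $\pm(p-2r,\,q-2s)$, where
\[
0<r<p,\qquad 0<s<q,\qquad ps-qr=1;
\]
see \cite{Bat} and \cite[Lemmas 2.1 and 2.2]{JVC}. The numbers $p-2r$ and $q-2s$ cannot have opposite signs, because $q(p-2r)-p(q-2s)=2<p+q$. Replacing $(r,s)$ by $(p-r,q-s)$ negates both of them, as well as $ps-qr$. So we may take both to be non-negative, with $ps-qr=\pm1$.

Pinching until an unknot first appears, we obtain coprime pairs of non-negative integers $(p,q)=(p_n,q_n),\dots,(p_1,q_1),(p_0,q_0)$ and positive integers $r_i,s_i$ such that
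\begin{equation}\label{eq:pinch}
(p_i,q_i)=(p_{i-1},q_{i-1})+2(r_i,s_i),\qquad |p_is_i-q_ir_i|=1\qquad(1\le i\le n).
\end{equation}
As $T_{p_0,q_0}$ is unknotted, $(p_0-1)(q_0-1)=0$. The surface $F_{p,q}$ is the union of the trace of these $n$ moves and a disk bounded by $T_{p_0,q_0}$. If $T_{p,q}$ is itself unknotted, then $n=0$ and $F_{p,q}$ is a disk.

\begin{lem}[Sabloff \cite{Sab}]\label{lem:euler}
We have $b_1(F_{p,q})=n$ and $e(F_{p,q})=p_0q_0-pq$.
\end{lem}

\begin{proof}
The surface is a disk with $n$ bands attached. The trace of the moves lies in $\mathbb T\times[0,1]$, so the normal direction of $\mathbb T$ in $S^3$ gives a nowhere vanishing normal field on it. On the two ends, this field induces the torus framings $p_0q_0$ and $pq$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $K=T_{p,q}$. By \eqref{eq:GL} and \eqref{eq:OSS},
\[
\upsilon(K)-\frac{\sigma(K)}{2}\ \le\ b^-_*(K)\ \le\ b_2^-(M_{F_{p,q}})\ =\ \frac{e(F_{p,q})}{4}+\frac{b_1(F_{p,q})}{2}-\frac{\sigma(K)}{2}.
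\]
In view of Lemma \ref{lem:euler}, the next proposition forces equality throughout. Together with the two equalities quoted in the introduction, this proves Theorem \ref{thm:main}.

\begin{prop}\label{prop:lower}
$\displaystyle \upsilon(T_{p,q})\ge\frac n2-\frac{pq-p_0q_0}{4}$.
\end{prop}

\begin{proof}
Both sides vanish if $n=0$, so let $n\ge1$. Lay the $n$ vectors $(s_i,-r_i)$ end to end, from the steepest to the least steep, to form a path $\Gamma$ from $(0,\sum r_i)$ to $(\sum s_i,0)$. Let $P$ be the polygon enclosed by $\Gamma$ and the coordinate axes (see Figure \ref{fig:polygon}), let $A$ be its area, and put
\[
m:=\sum_{i=1}^n\min\{ps_i,\,qr_i\}.
\]

Cut $P$ by the horizontal and vertical lines through the vertices of $\Gamma$. This gives a right triangle under each edge, and one rectangle for each pair of edges, which has the width of the steeper edge and the height of the other. Thus
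\begin{equation}\label{eq:area}
2A=\sum_i r_is_i+2\sum_{i<j}\min\{r_js_i,\,s_jr_i\}.
\end{equation}

\begin{figure}[tbp]
\begin{tikzpicture}[scale=0.9]
\fill[gray!20] (0,0)--(0,3)--(1,1)--(2,0)--cycle;
\draw[->] (0,0)--(2.8,0) node[right]{$x$};
\draw[->] (0,0)--(0,3.6) node[above]{$y$};
\draw[dotted] (0,1)--(1,1)--(1,0);
\draw[very thick] (0,3)--(1,1)--(2,0);
\node at (0.9,2.1) {$\Gamma$};
\fill (0,0) circle (2pt) node[below left]{$0$};
\fill (0,1) circle (2pt) node[left]{$4$};
\fill (0,2) circle (2pt) node[left]{$8$};
\fill (1,0) circle (2pt) node[below]{$7$};
\draw[fill=white] (0,3) circle (2pt) node[left]{$12$};
\draw[fill=white] (1,1) circle (2pt) node[above right]{$11$};
\draw[fill=white] (2,0) circle (2pt) node[below]{$14$};
\end{tikzpicture}
\caption{\label{fig:polygon} The polygon $P$ for the pinch moves $(7,4)\to(3,2)\to(1,0)$, with the values of $7x+4y$. Here $m=11$.}
\end{figure}

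\begin{claim}\label{claim:count}
$2\,\#\big(S\cap[0,m)\big)\le 2A+\sum_i(r_i+s_i)-n$.
\end{claim}

\begin{proof}
Each vertex of $\Gamma$ is a sum over $i$ of either $(s_i,0)$ or $(0,r_i)$. Hence $px+qy\ge m$ on $\Gamma$, and so on every point of the first quadrant beyond $\Gamma$. It follows that every element of $S\cap[0,m)$ is the value of $px+qy$ at a lattice point of $P\setminus\Gamma$.

By \eqref{eq:pinch}, the edges of $\Gamma$ are primitive vectors. So $\Gamma$ contains $n+1$ lattice points, and $\partial P$ contains $B=\sum_i(r_i+s_i)+n$. Pick's theorem states that $P$ contains $A+B/2+1$ lattice points. Removing those on $\Gamma$ leaves $A+B/2-n$, which is half of the right-hand side of the claim.
\end{proof}

\begin{claim}\label{claim:m}
$\displaystyle m\ge 2A+\frac{pq-p_0q_0}{4}-\frac n2$.
\end{claim}

\begin{proof}
Since $(p,q)=(p_i,q_i)+2\sum_{j>i}(r_j,s_j)$, we have
\[
\min\{ps_i,\,qr_i\}\ge\min\{p_is_i,\,q_ir_i\}+2\sum_{j>i}\min\{r_js_i,\,s_jr_i\}.
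\]
By \eqref{eq:pinch}, the numbers $p_is_i$ and $q_ir_i$ differ by $1$, and
\[
\min\{p_is_i,\,q_ir_i\}=\frac{p_is_i+q_ir_i-1}{2}
=r_is_i+\frac{p_iq_i-p_{i-1}q_{i-1}}{4}-\frac12 .
\]
Now sum over $i$ and use \eqref{eq:area}.
\end{proof}

When the two claims are substituted in \eqref{eq:semigroup}, the area cancels, and we get
\[
\upsilon(T_{p,q})\ge\frac n2+\frac{pq-p_0q_0}{4}-\Big(g+\sum_i(r_i+s_i)\Big).
\]
Finally, \eqref{eq:pinch} and $(p_0-1)(q_0-1)=0$ give
\[
g+\sum_i(r_i+s_i)=\frac{(p-1)(q-1)+(p-p_0)+(q-q_0)}{2}=\frac{pq-p_0q_0}{2},
\]
and the proposition follows.
\end{proof}

\begin{remark}
By \eqref{eq:OSS}, Proposition \ref{prop:lower} is an equality. This recovers the formula of Jabuka and Van Cott, and shows that our $m$ attains the maximum in the semigroup formula. For example, Figure \ref{fig:polygon} gives $\upsilon(T_{7,4})=11-9-2\cdot4=-6$, while $F_{7,4}$ has $e=-28$ and $b_1=2$.
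\end{remark}

\begin{thebibliography}{99}

\bibitem{Bal}
W.~Ballinger, \emph{Concordance invariants from the $E(-1)$ spectral sequence on Khovanov homology}, arXiv:2004.10807.

\bibitem{BD}
W.~Ballinger and G.~Dunkerley, \emph{Twisting and foam inequalities for the upsilon invariant}, arXiv:2611.23521.

\bibitem{Bat}
J.~Batson, \emph{Nonorientable slice genus can be arbitrarily large}, Math. Res. Lett. \textbf{21} (2014), 423--436.

\bibitem{BL}
M.~Borodzik and C.~Livingston, \emph{Semigroups, $d$-invariants and deformations of cuspidal singular points of plane curves}, J. Lond. Math. Soc. (2) \textbf{93} (2016), 439--463.

\bibitem{Coo}
B.~Cooper, \emph{Non-orientable surfaces bounded by links of plane curve singularities}, arXiv:2612.51033.

\bibitem{DS}
A.~Daemi and C.~Scaduto, \emph{Chern--Simons functional, singular instantons, and the four-dimensional clasp number}, J. Eur. Math. Soc. \textbf{26} (2024); arXiv:2007.13160.

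\bibitem{FK}
P.~Feller and D.~Krcatovich, \emph{On cobordisms between knots, braid index, and the Upsilon-invariant}, Math. Ann. \textbf{369} (2017), 301--329.

\bibitem{GL}
C.~McA.~Gordon and R.~A.~Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem{JVC}
S.~Jabuka and C.~A.~Van Cott, \emph{On a nonorientable analogue of the Milnor conjecture}, Algebr. Geom. Topol. \textbf{21} (2021); arXiv:1809.01779.

\bibitem{Kou}
A.~G.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem{Liv}
C.~Livingston, \emph{Computations of the Ozsv\'ath--Szab\'o knot concordance invariant}, Geom. Topol. \textbf{8} (2004), 735--742.

\bibitem{OSS1}
P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. \textbf{315} (2017), 366--426.

\bibitem{OSS2}
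P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Unoriented knot Floer homology and the unoriented four-ball genus}, Int. Math. Res. Not. (2017), no.~17, 5137--5181.

\bibitem{Sab}
J.~M.~Sabloff, \emph{On a refinement of the non-orientable $4$-genus of torus knots}, Proc. Amer. Math. Soc. Ser. B \textbf{10} (2023); arXiv:2206.11200.

\bibitem{Sato19}
K.~Sato, \emph{On eigenvalues of double branched covers}, Proc. Amer. Math. Soc. \textbf{147} (2019).

\bibitem{Sato24}
K.~Sato, \emph{An unoriented analogue of slice-torus invariant}, arXiv:2404.04056.

\end{thebibliography}

\end{document}
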